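\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{\textbf{Queuing Networks with Moving Servers -- A Monotone Approach to the Mean-Field Limit.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baccelli, Rybko and Shlosman that the mean-field version of a queuing network with moving servers converges to a well-defined Non-Linear Markov Process. A single increasing sequence of measures yields the existence of the limit, its uniqueness, and the convergence to it. The graph may be infinite, and the hazard rates of the service times need only be bounded and measurable.
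\end{abstract}

\section{Introduction}

This paper is about the following network, introduced in \cite{BRS}. Each node of a graph $G$ holds a server. Customers travel from queue to queue towards their destinations, and meanwhile neighboring servers trade places, together with their queues. In the mean-field version every node holds $N$ servers. The main theorem of \cite{BRS} says that, as $N\rightarrow\infty$, the empirical distributions of the queues follow a deterministic evolution, the Non-Linear Markov Process (NLMP).

The proof in \cite{BRS}, which develops the method of \cite{KR}, constructs the NLMP by a contraction argument for the flow rates. It then compactifies the graph and the space of queues, shows that the NLMP is Frechet differentiable in its initial state, and applies the Trotter-Kurtz theorem. The other usual routes to mean-field limits are tightness followed by identification of the limit points, coupling with independent particles (for both, see \cite{S}), and comparison of the history of a particle with a random tree \cite{GM}. The closest general result known to us is the mean-field theorem of \cite{MSS}. It concerns pure jump systems with finitely many particles, and for weakly converging initial states it assumes a continuity condition.

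Our proof uses no compactness, no coupling and no Lipschitz estimate for the limiting equation. It rests on the fact that \textit{a probability measure which dominates another one is equal to it}.

The idea is easiest to see on a finite set. Consider the equation $\dot{\mu}=P(\mu)-\mu$, where $P$ is a quadratic map with non-negative coefficients which preserves probability vectors. Its integral form is
\[
\mu(t)=e^{-t}\nu+\int_{0}^{t}e^{-(t-s)}P(\mu(s))\,ds .
\]
The right side is increasing in $\mu$. So its iterates $\mu^{n}$, started from $\mu^{0}=0$, increase, and one checks that their mass tends to $1$. Their limit is a solution. Every solution lies above each $\mu^{n}$, by induction on $n$, and therefore equals this limit. The empirical measure of a large system satisfies the same equation up to a small noise. By the same induction it lies above each $\mu^{n}$ asymptotically, and therefore it converges. Lower bounds survive infinite sums, so the infinitely many nodes and destinations of our network need no separate treatment in this argument.

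The ingredients are classical. The monotone iteration is that of Feller \cite{F} for linear jump processes and of Wild \cite{W} for the Boltzmann equation. Writing a large system as its limiting equation plus a small martingale goes back to Kurtz \cite{K}. Deducing convergence from a lower bound and the conservation of mass is the device of Gallavotti's work on the Lorentz gas, as presented in \cite{G}. What we add is the observation that the induction can be run directly on the random empirical measure.

\section{Formulation of the Main Result}

\subsection{The Queues and their State Space}

Let $G=(V,E)$ be a connected graph without loops, finite or infinite, with degrees at most $D$. We write $u\sim v$ for neighbors, and $\ip{m}{f}$ for $\int f\,dm$.

The \textit{type} $c\in K\times V$ of a customer consists of its class, taken from a finite set $K$, and its destination. A \textit{queue} is a finite sequence $q=((c_{1},\tau_{1}),\ldots,(c_{l},\tau_{l}))$, listed in the order of arrival, where $\tau_{i}\geq0$ is the service already received by the $i$-th customer. The space $M$ of queues, called the Comb in \cite{BRS}, is thus the disjoint union of countably many orthants $[0,\infty)^{l}$, one for each word $(c_{1},\ldots,c_{l})$. It is a Polish space.

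The discipline at $v$ selects the position $i^{\ast}$ of the customer in service. It may be any function of the word and of $v$. We use three continuous maps of $M$:

\begin{enumerate}
\item $\varphi_{t}^{v}$ adds $t$ to $\tau_{i^{\ast}}$;
\item $\psi_{v}$ removes the customer $i^{\ast}$;
\item $q\mapsto q\oplus c$ appends the customer $(c,0)$.
\end{enumerate}

\noindent The first two leave the empty queue unchanged.

A \textit{state} is a family $\mu=(\mu_{v})_{v\in V}$ of probability measures on $M$ or, equivalently, the product measure $\prod_{v}\mu_{v}$ used in \cite{BRS}. States converge if all their components converge weakly.

\subsection{\label{jumps}The Jumps of the Network and their Rates}

The network $\mathcal{K}_{N}$ has $N$ queues $q_{v,1},\ldots,q_{v,N}$ at each node $v$. They move along $\varphi_{t}^{v}$ between jumps, which are of three kinds.

\textbf{External arrivals.} Each queue at $v$ receives a customer of type $c$ at rate $\lambda_{v}(c)$. We put $\lambda_{v}=\sum_{c}\lambda_{v}(c)$.

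\textbf{Service completions.} Let $h_{\varkappa,u}$ be the hazard rate of the service time of class $\varkappa$ at the node $u$. Put $\sigma_{u}(q)=h_{\varkappa,u}(\tau_{i^{\ast}})$, where $\varkappa$ is the class of the customer in service, and $\sigma_{u}(q)=0$ if $q$ is empty. A queue $q$ at $u$ jumps to $\psi_{u}q$ at rate $\sigma_{u}(q)$. The served customer exits if its destination is within distance $1$ of $u$. Otherwise it picks uniformly a neighbor $v$ closer to its destination, takes a new class $\mathcal{T}(\varkappa;u,v)$, and joins a uniformly chosen queue at $v$.

Let $p_{uv}^{c}(q)$ be the probability that this customer goes to $v$ and has type $c$ there (zero for the empty queue). We need to know only that $p_{uv}^{c}$ is constant on each orthant and that $p_{uv}=\sum_{c}p_{uv}^{c}\leq1$.

\textbf{Exchanges of servers.} For $u\sim v$, each pair formed by a queue at $u$ and a queue at $v$ is swapped at rate $\beta_{uv}/N=\beta_{vu}/N$.

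\medskip
As in \cite{BRS}, the rates $\lambda_{v}$ and $\beta_{uv}$ are uniformly bounded, and the Borel functions $h_{\varkappa,v}$ are bounded by a common constant $H$. Hence
\[
\Lambda_{v}=\lambda_{v}+H+\sum_{u\sim v}(\beta_{uv}+H)\quad\text{satisfies}\quad\Lambda=\sup_{v}\Lambda_{v}<\infty .
\]

For completeness we recall the graphical construction \cite{H}, which defines $\mathcal{K}_{N}$ also for infinite $G$. Assign to $v$ the external arrivals and service completions at $v$, and assign the exchanges along each edge to one of its ends. Give the nodes independent Poisson clocks of rate $N\Lambda$. When a clock rings, an independent uniform mark selects at most one of the jumps assigned to its node, each with probability equal to its current rate divided by $N\Lambda$. The queues at $v$ up to time $t$ depend only on those rings which are reached from $(v,t)$ by a chain of rings going backwards in time, with steps of length at most $2$ in $G$. The expected number of such chains with $n$ rings is at most $((1+D^{2})N\Lambda t)^{n}/n!$. This is summable, so finitely many rings are involved, and the process is well defined.

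The state of $\mathcal{K}_{N}$ at time $t$ is the family $\Delta^{N}(t)$ of empirical measures
\[
\Delta_{v}^{N}(t)=\frac{1}{N}\sum_{k=1}^{N}\delta_{q_{v,k}(t)} .
\]

\subsection{The Evolution Equation}

For a state $\mu$ define the signed measures $Q_{v}(\mu)$ by
\begin{align}
\ip{Q_{v}(\mu)}{f}={}&\sum_{c}\Big[\lambda_{v}(c)+\sum_{u\sim v}\ip{\mu_{u}}{\sigma_{u}p_{uv}^{c}}\Big]\ip{\mu_{v}}{f(\cdot\oplus c)-f}\nonumber\\
&+\ip{\mu_{v}}{\sigma_{v}(f\circ\psi_{v}-f)}+\sum_{u\sim v}\beta_{uv}\ip{\mu_{u}-\mu_{v}}{f}.\label{Q}
\end{align}
The three terms describe the arrivals (external and transit), the service completions and the exchanges.

Let $\mathcal{D}$ be the space of functions on $M$ which are smooth on every orthant and whose derivatives of each order $j\geq0$ are uniformly bounded on $M$. Let $\partial_{v}$ be the derivative along the flow $\varphi_{t}^{v}$. A \textit{trajectory of the NLMP} with initial state $\nu$ is a measurable family of states $\mu(t)$, $t\geq0$, such that for all $v$, $t$ and $f\in\mathcal{D}$
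\begin{equation}
\ip{\mu_{v}(t)}{f}=\ip{\nu_{v}}{f}+\int_{0}^{t}\big[\ip{\mu_{v}(s)}{\partial_{v}f}+\ip{Q_{v}(\mu(s))}{f}\big]\,ds.\label{weak}
\end{equation}
This is the evolution equation of \cite{BRS}, integrated against a test function so that it applies to states without a density. The limiting generator $\Omega$ of \cite{BRS} is the differentiation along this equation.

\subsection{Main Result}

\begin{theorem}
\label{main}\textbf{1.} For every state $\nu$ there is exactly one trajectory $\mu(t)=S_{t}\nu$ of the NLMP. The maps $S_{t}$ form a semigroup.

\textbf{2.} Let $\Delta^{N}(0)\rightarrow\nu$ (in probability, if the initial states are random). Then for every $t\geq0$, $v\in V$ and bounded continuous $f$
\begin{equation}
\E\,\big|\ip{\Delta_{v}^{N}(t)}{f}-\ip{\mu_{v}(t)}{f}\big|\rightarrow0\quad\text{as }N\rightarrow\infty.\label{conv}
\end{equation}
Consequently $\Delta^{N}(t)\rightarrow S_{t}\nu$ in probability, and $\E F(\Delta^{N}(t))\rightarrow F(S_{t}\nu)$ for every bounded continuous function $F$ of the state.
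\end{theorem}

This is Theorem 1 of \cite{BRS}. Two assumptions made there are not needed: that the hazard rates have limits at infinity, and that the disciplines see the destinations only through their distances. Nor do we assume that the hazard rates are continuous.

\section{The Non-Linear Markov Process: Existence and Uniqueness}

We first remove the minus signs from (\ref{Q}), by adding fictitious jumps which change nothing. For a family $\mu=(\mu_{v})$ of positive measures of mass \textit{at most} $1$, define the positive measures $J_{v}(\mu)$ by
\begin{align}
\ip{J_{v}(\mu)}{f}={}&\sum_{c}\Big[\lambda_{v}(c)+\sum_{u\sim v}\ip{\mu_{u}}{\sigma_{u}p_{uv}^{c}}\Big]\ip{\mu_{v}}{f(\cdot\oplus c)}\nonumber\\
&+\ip{\mu_{v}}{\sigma_{v}\,f\circ\psi_{v}}+\sum_{u\sim v}\beta_{uv}\ip{\mu_{u}}{f}\label{J}\\
&+\ip{\mu_{v}}{(H-\sigma_{v})f}+\sum_{u\sim v}\ip{\mu_{u}}{H-\sigma_{u}p_{uv}}\ip{\mu_{v}}{f}.\nonumber
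\end{align}
All the coefficients are non-negative, so $J_{v}(\mu)$ is increasing in $\mu$. Here and below $m\leq m^{\prime}$ means that $m(B)\leq m^{\prime}(B)$ for all Borel sets $B$, and families are compared componentwise. If $\mu$ is a state, then
\begin{equation}
J_{v}(\mu)=Q_{v}(\mu)+\Lambda_{v}\mu_{v}.\label{JQ}
\end{equation}
In general, if $m_{u}$ is the mass of $\mu_{u}$, then the mass of $J_{v}(\mu)$ is
\begin{equation}
(\lambda_{v}+H)m_{v}+\sum_{u\sim v}(\beta_{uv}m_{u}+Hm_{u}m_{v})\leq\Lambda_{v}.\label{mass}
\end{equation}

Fix $\nu$ and put $U_{t}^{v}f=e^{-\Lambda_{v}t}f\circ\varphi_{t}^{v}$. For a measurable family $\mu=(\mu_{v}(t))$ of positive measures of mass at most $1$, define $\Phi\mu$ by
\begin{equation}
\ip{(\Phi\mu)_{v}(t)}{f}=\ip{\nu_{v}}{U_{t}^{v}f}+\int_{0}^{t}\ip{J_{v}(\mu(s))}{U_{t-s}^{v}f}\,ds.\label{Phi}
\end{equation}
The map $\Phi$ is increasing. The masses of $\Phi\mu$ are again at most $1$, by (\ref{mass}) and the identity
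\begin{equation}
e^{-\Lambda_{v}t}+\int_{0}^{t}\Lambda_{v}e^{-\Lambda_{v}(t-s)}\,ds=1.\label{one}
\end{equation}
The next statement is the usual variation of constants.

\begin{proposition}
\label{duhamel}A measurable family of states satisfies (\ref{weak}) if and only if $\mu=\Phi\mu$.
\end{proposition}

\begin{proof}
Finite measures are determined by test functions $f\in\mathcal{D}$. For such $f$ the right sides of (\ref{weak}) and (\ref{Phi}) are continuous in $t$ and grow at most linearly. In particular, either equation makes $\ip{\mu_{v}(t)}{f}$ continuous. So it suffices to compare Laplace transforms.

For $z>0$ let $\hat{\mu}$ and $\hat{J}$ be the transforms of $\mu_{v}(t)$ and $J_{v}(\mu(t))$. Put $A=z+\Lambda_{v}-\partial_{v}$ and $Rf=\int_{0}^{\infty}e^{-zt}U_{t}^{v}f\,dt$. By (\ref{JQ}), the two equations become, respectively,
\[
\ip{\hat{\mu}}{Af}=\ip{\nu_{v}+\hat{J}}{f}\quad\text{and}\quad\ip{\hat{\mu}}{f}=\ip{\nu_{v}+\hat{J}}{Rf},\qquad f\in\mathcal{D}.
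\]
These are equivalent, since $A$ and $R$ preserve $\mathcal{D}$ and
\[
ARf=RAf=-\int_{0}^{\infty}\frac{d}{dt}\big(e^{-zt}U_{t}^{v}f\big)\,dt=f
\]
for all $f\in\mathcal{D}$.
\end{proof}

\begin{proposition}
\label{iter}Let $\mu^{0}=0$ and $\mu^{n+1}=\Phi\mu^{n}$. Then $\mu^{n}$ increases to a family of states $\mu$, which is the only family of states fixed by $\Phi$.
\end{proposition}

\begin{proof}
Since $\mu^{0}\leq\mu^{1}$ and $\Phi$ is increasing, the sequence increases setwise to a family of measures $\mu$.

If all the masses $m_{u}$ in (\ref{mass}) are at least $1-\delta$, then $m_{u}m_{v}\geq m_{u}+m_{v}-1\geq1-2\delta$, so the mass of $J_{v}$ is at least $\Lambda_{v}(1-2\delta)$. By (\ref{Phi}), (\ref{one}) and induction on $n$, we get for all $v$ and $t$
\[
1-\ip{\mu_{v}^{n}(t)}{1}\leq\frac{(2\Lambda t)^{n}}{n!}.
\]
Hence every $\mu_{v}(t)$ has mass $1$.

From $\mu\geq\mu^{n}$ we get $\Phi\mu\geq\mu^{n+1}$, and so $\Phi\mu\geq\mu$. As the masses of $\Phi\mu$ are at most $1$, this is an equality. If $\mu^{\prime}=\Phi\mu^{\prime}$ is another family of states, then $\mu^{\prime}\geq\mu^{n}$ for all $n$, by induction. Thus $\mu^{\prime}\geq\mu$, which again forces equality.
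\end{proof}

This proves Part 1 of Theorem \ref{main}. The semigroup property follows from uniqueness, since (\ref{weak}) is autonomous.

\section{The Proof of Convergence}

\subsection{The Equation for the Network $\mathcal{K}_{N}$}

\begin{proposition}
\label{noise}For all $v$, $t$ and every Borel function $0\leq f\leq1$,
\begin{equation}
\ip{\Delta_{v}^{N}(t)}{f}=\ip{\Delta_{v}^{N}(0)}{U_{t}^{v}f}+\int_{0}^{t}\ip{J_{v}(\Delta^{N}(s))}{U_{t-s}^{v}f}\,ds+Z_{N},\label{emp}
\end{equation}
where $\E Z_{N}=0$ and $\E Z_{N}^{2}\leq\Lambda t/N$.
\end{proposition}

\begin{proof}
Consider $Y(s)=\ip{\Delta_{v}^{N}(s)}{U_{t-s}^{v}f}$ for $s\in[0,t]$. Between jumps the points $\varphi_{t-s}^{v}q_{v,k}(s)$ do not move, so there $Y^{\prime}=\Lambda_{v}Y$.

By Subsection \ref{jumps}, a queue $q$ at $v$ receives a customer of type $c$ at rate $\lambda_{v}(c)+\sum_{u\sim v}\ip{\Delta_{u}^{N}}{\sigma_{u}p_{uv}^{c}}$. It turns into $\psi_{v}q$ at rate $\sigma_{v}(q)$, and it is replaced by a sample from $\Delta_{u}^{N}$ at rate $\beta_{uv}$. Comparing with (\ref{Q}), we see that the compensator of the jumps of $Y$ is exactly $\ip{Q_{v}(\Delta^{N}(s))}{U_{t-s}^{v}f}\,ds$. In view of (\ref{JQ}), this gives (\ref{emp}), with $Z_{N}$ the compensated sum of the jumps of $Y$. In particular $\E Z_{N}=0$.

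A jump of the network alters at most one queue at $v$. So the jumps of $Y$ have size at most $1/N$, and their total rate is at most $N\Lambda_{v}$. Therefore $\E Z_{N}^{2}\leq N\Lambda_{v}t/N^{2}$.
\end{proof}

\subsection{Lower Bounds}

For random variables $X_{N}\geq0$ and a number $x\geq0$, let us write
\[
X_{N}\gtrsim x\quad\text{if}\quad\E(x-X_{N})^{+}\rightarrow0\text{ as }N\rightarrow\infty .
\]
Such relations can be multiplied, because
\[
(xy-XY)^{+}\leq y(x-X)^{+}+x(y-Y)^{+}.
\]
They can also be summed over a countable set, or integrated over a parameter, provided the sum or integral of the right sides is finite. Indeed, $(\int x-\int X_{N})^{+}\leq\int(x-X_{N})^{+}$, and dominated convergence applies since $(x-X_{N})^{+}\leq x$.

\begin{proposition}
\label{lower}Let $\Delta^{N}(0)\rightarrow\nu$ in probability. Then for all $n$, $v$, $t$ and every bounded continuous $f\geq0$,
\[
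\ip{\Delta_{v}^{N}(t)}{f}\gtrsim\ip{\mu_{v}^{n}(t)}{f}.
\]
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Assume the claim for $n$, and fix $v$, $t$ and a continuous $f$ with $0\leq f\leq1$. In (\ref{emp}) the first term on the right tends to $\ip{\nu_{v}}{U_{t}^{v}f}$ and the last one to $0$, both in $L^{1}$. Since $\mu^{n+1}=\Phi\mu^{n}$, it remains to show that
\begin{equation}
I(\Delta^{N})\gtrsim I(\mu^{n}),\quad\text{where }I(\rho)=\int_{0}^{t}\ip{J_{v}(\rho(s))}{U_{t-s}^{v}f}\,ds.\label{step}
\end{equation}

\textbf{A.} Suppose that the hazard rates are continuous. By (\ref{J}), the integrand of $I(\rho)$ is a countable sum of terms of the form $\ip{\rho_{u}(s)}{g}$ or $\ip{\rho_{u}(s)}{g}\ip{\rho_{v}(s)}{g^{\prime}}$, where the functions $g,g^{\prime}$ are non-negative, bounded and continuous, and do not depend on $\rho$. Apply the induction hypothesis to each factor, then multiply, sum and integrate. This gives (\ref{step}).

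\textbf{B.} For Borel hazard rates, take $\varepsilon>0$ and continuous functions $\tilde{h}_{\varkappa,u}$ with values in $[0,H]$ such that $\int_{0}^{\infty}|h_{\varkappa,u}-\tilde{h}_{\varkappa,u}|\,d\tau\leq\varepsilon$. (On each interval $[j,j+1]$ approximate within $\varepsilon2^{-j-1}$ by a continuous function vanishing at the endpoints.) Define $\tilde{\sigma}$, $\tilde{J}$ and $\tilde{I}$ with $\tilde{h}$ in place of $h$, but leave $\Delta^{N}$ and $\mu^{n}$ as they are. The argument of Part \textbf{A} gives $\tilde{I}(\Delta^{N})\gtrsim\tilde{I}(\mu^{n})$.

Put $d_{u}=|\sigma_{u}-\tilde{\sigma}_{u}|$. Since $0\leq U_{t-s}^{v}f\leq1$ and $p_{uv}\leq1$, formula (\ref{J}) shows that
\[
|I(\rho)-\tilde{I}(\rho)|\leq\sum_{u:\,\mathrm{dist}(u,v)\leq1}\int_{0}^{t}\ip{\rho_{u}(s)}{d_{u}}\,ds .
\]
Along the flow $\varphi_{s}^{u}$ one and the same customer is served, at unit speed, so $\int_{0}^{\infty}U_{s}^{u}d_{u}\,ds\leq\varepsilon$ everywhere on $M$. Write (\ref{emp}) at the node $u$ for the function $d_{u}/H$, take expectations and integrate in time. By Fubini's theorem and (\ref{mass}),
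\[
\E\int_{0}^{t}\ip{\Delta_{u}^{N}(s)}{d_{u}}\,ds\leq\varepsilon+\varepsilon\,\E\int_{0}^{t}\ip{J_{u}(\Delta^{N}(r))}{1}\,dr\leq(1+\Lambda t)\varepsilon .
\]
The same computation applies to $\mu=\Phi\mu$, so the bound also holds for $\mu^{n}\leq\mu$. Therefore
\[
\limsup_{N\rightarrow\infty}\E\big(I(\mu^{n})-I(\Delta^{N})\big)^{+}\leq2(D+1)(1+\Lambda t)\varepsilon,
\]
and (\ref{step}) follows as $\varepsilon\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{main}]
Let $f$ be continuous, with $0\leq f\leq1$. Since $\mu^{n}$ increases to $\mu$, Proposition \ref{lower} gives $\ip{\Delta_{v}^{N}(t)}{f}\gtrsim\ip{\mu_{v}(t)}{f}$. Both measures have mass $1$, so the same relation for $1-f$ is the matching upper bound. This proves (\ref{conv}) for such $f$, and by linearity for all bounded continuous $f$. The remaining assertions follow because $V$ is countable and the weak topology on probability measures on $M$ is generated by countably many bounded continuous functions.
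\end{proof}

\textbf{Remark.} Suppose that the initial law of $\mathcal{K}_{N}$ is invariant under permutations of the queues at each node. Then so is the law at time $t$, and for a finite set $W\subset V$ and bounded continuous functions $f_{v}$ we get
\[
\E\prod_{v\in W}f_{v}(q_{v,1}(t))=\E\prod_{v\in W}\ip{\Delta_{v}^{N}(t)}{f_{v}}\rightarrow\prod_{v\in W}\ip{\mu_{v}(t)}{f_{v}}.
\]
So the law of the queues on the single copy $G\times\{1\}$ tends to the product measure $\prod_{v}\mu_{v}(t)$.

\section{Conclusion}

We have derived both parts of the theorem of \cite{BRS} from one increasing sequence $\mu^{n}$, whose mass tends to $1$. It lies below every solution of the evolution equation and, asymptotically, below the state of the network $\mathcal{K}_{N}$. No monotonicity of the network itself is involved, since we compare measures setwise and never compare queues. What matters is that the rates are bounded and depend linearly on the states of the neighboring nodes.

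\end{document}
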